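\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Bd}{B_{\mathrm{dR}}}
\newcommand{\Bp}{B^+_{\mathrm{dR}}}
\newcommand{\HT}{\mathrm{HT}}
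\newcommand{\GM}{\mathrm{GM}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Transcendence over arbitrary complete fields]{Transcendence of Hodge-Tate periods over arbitrary complete fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a complete extension of $\QQ_p$ with perfect or separably closed residue field. The $p$-adic analog of Schneider's theorem for $L$ says that a $p$-divisible group over the integers of a finite extension of $L$, with Hodge-Tate filtration algebraic over $L$, has CM. We prove that it holds if and only if $L$ contains no perfectoid field. Earlier results required a discrete valuation. For an isoclinic group we show that the closed field generated by the values of the two period maps is either finite over $\Qb$ or perfectoid, according to whether the group has CM, and we compute the transcendence degree of the Hodge-Tate filtration. We also settle Howe's conjecture on shtukas with one paw.
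\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schneider's theorem and its $p$-adic analog}
By a theorem of Schneider \cite{Schneider}, an elliptic curve over $\overline{\QQ}$ with an algebraic period ratio has complex multiplication. Howe \cite{Howe} found a local version of this result, which we now recall.

Let $C$ be a complete algebraically closed extension of $\QQ_p$, and let $G/\Oc_C$ be a $p$-divisible group with rational Tate module $V_pG$. Its Hodge-Tate filtration is the subspace
\[ \HT(G)=\Lie G\otimes C(1)\subset V_pG\otimes C. \]
We regard $\HT(G)$ as a point of a Grassmannian over $\QQ_p$, and write $\QQ_p(\HT(G))$ for its field of definition. The group $G$ \emph{has CM} if $\End(G)\otimes\QQ_p$ has a commutative semisimple subalgebra of dimension $\dim V_pG$. For a group over a subring of $\Oc_C$, this always refers to the base change to $\Oc_C$.

\begin{theorem}[Howe \cite{Howe}]\label{thm:Howe}
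A one-dimensional $G/\Oc_C$ has CM if and only if there is a complete discretely valued $L\subset C$ such that $G$ can be defined over $\Oc_L$ and $\QQ_p(\HT(G))\subset L$. This happens exactly when $[\QQ_p(\HT(G)):\QQ_p]$ is the height of the connected part of $G$.
\end{theorem}

Howe and Klevdal \cite[Theorem B]{HK} extended the criterion to isoclinic groups of any dimension, and more generally to basic admissible pairs with algebraic de Rham lattice. They also gave a version beyond the basic case. An equicharacteristic analog is due to Cheng and Howe \cite{CH}. In \cite{Howe} and \cite{HK} the base field is discretely valued. This is essential to the proofs, which rest on the theorems of Tate and Fontaine that recover the object from its Galois representation.

\subsection{The optimal class of fields}
We determine which fields can play the role of $L$. For a complete subfield $L\subset C$, let $\breve L$ be the completion of its maximal unramified extension. We call $L$ \emph{shallow} if $\breve L$ contains no perfectoid field. When the residue field is perfect or separably closed, this just means that $L$ contains no perfectoid field (Lemma \ref{lem:shallow}). Discretely valued fields are shallow. So is every closed subfield of $\CC_p$ that is not perfectoid, and such a field can have infinite wild ramification.

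\begin{theorem}\label{thm:main}
For any $p$-divisible group $G/\Oc_C$, the following are equivalent:
\begin{enumerate}
\item There is a shallow $L\subset C$ such that $G$ can be defined over $\Oc_L$ and $\QQ_p(\HT(G))\subset L$.
\item $G$ has CM.
\end{enumerate}
\end{theorem}

There is no hypothesis on the dimension or the slopes of $G$, and none on the value group, residue field or defect of $L$. The hypothesis that remains is needed already in dimension one:

\begin{theorem}\label{thm:converse}
Let $L$ be a complete extension of $\QQ_p$ that contains a perfectoid field, and let $n\geq2$. There are a finite extension $L'/L$ and a one-dimensional formal group $G/\Oc_{L'}$ of height $n$, without CM, such that $\QQ_p(\HT(G))\subset L'$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $L$ be a complete extension of $\QQ_p$ with perfect or separably closed residue field. The following are equivalent:
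\begin{enumerate}
\item Every $p$-divisible group over the integers of a finite extension of $L$ whose Hodge-Tate filtration is defined over $\overline L$ has CM.
\item $L$ contains no perfectoid field.
\end{enumerate}
\end{corollary}

\subsection{Period mappings}
For isoclinic groups we can name a perfectoid field that obstructs algebraicity: it is the field generated by the periods. Let $G_0/\overline{\FF}_p$ be a $p$-divisible group, and let $\Mc^\infty$ be its infinite level Rapoport-Zink space over $\Qb$. A point $x\in\Mc^\infty(C)$ gives a group $G_x/\Oc_C$ and two points of Grassmannians, the Grothendieck-Messing period $\pi_\GM(x)$ and the Hodge-Tate period $\pi_\HT(x)$. For Lubin-Tate space, $\pi_\GM$ is the Gross-Hopkins map. Let $L_x\subset C$ be the closure of $\Qb(\pi_\GM(x),\pi_\HT(x))$.

\begin{theorem}\label{thm:periods}
Suppose $G_0$ is isoclinic, and let $x\in\Mc^\infty(C)$. If $G_x$ has CM, then $L_x$ is a finite extension of $\Qb$. Otherwise $L_x$ is perfectoid.
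\end{theorem}

In the second case, the results of \cite{Howe,HK} exclude only discretely valued fields. The isoclinic hypothesis cannot be dropped: for $G_0=\mu_{p^\infty}\times\QQ_p/\ZZ_p$, the point $\pi_\HT(x)$ is rational and $\pi_\GM(x)$ is an arbitrary point of an affine line.

\subsection{Algebraic independence}
Write $\Gamma_L=\Gal(\overline L/L)$. We will also consider the condition
\begin{equation}\tag{T}\label{T}
\widehat{\overline L}(i)^{\Gamma_L}=0\quad\text{for all } i\neq0.
\end{equation}
It holds for discretely valued fields \cite{Tate,HyodoHT} and for closed subfields of $\CC_p$ that are not perfectoid (Lemma \ref{lem:shallow}).

Say that a connected $\QQ_p$-subgroup $H\subset\GL(V_pG)$ \emph{splits} $\HT(G)$ if $\Lie H\otimes C$ contains a projector with image $\HT(G)$. Let $\delta(G)$ be the least dimension of the orbit $H\cdot\HT(G)$ for such an $H$. This number depends only on $G_{\Oc_C}$.

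\begin{theorem}\label{thm:trdeg}
Let $L\subset C$ be complete and let $G/\Oc_L$ be a $p$-divisible group. Suppose that $L$ is shallow and $G$ is isoclinic, or that $L$ satisfies \eqref{T}. Let $H$ be the Zariski closure of the image of $\Gamma_L$ in $\GL(V_pG)$. Then $H^\circ$ splits $\HT(G)$, the Zariski closure of the point $\HT(G)$ over $\overline L$ is the closure of $H^\circ\cdot\HT(G)$, and
\[ \trdeg_L L(\HT(G))=\trdeg_{\QQ_p}\QQ_p(\HT(G))=\delta(G). \]
\end{theorem}

For the groups of Theorem \ref{thm:Howe}, this says that all algebraic relations among the period ratios come from linear relations with constant coefficients:

\begin{corollary}\label{cor:linear}
Let $L$ be shallow and let $G/\Oc_L$ be a one-dimensional $p$-divisible formal group. The Zariski closure of $\HT(G)$ over $\overline L$ is a linear subspace of $\PP(V_pG)$ defined over $\overline{\QQ}_p$.
\end{corollary}

\begin{remark}
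For discretely valued $L$ with perfect residue field, the first assertion of Theorem \ref{thm:trdeg} is due to Sen \cite{Sen}. In that setting Serre \cite[Th\'eor\`eme 3]{Serre} computed the transcendence degree of the Hodge-Tate grading, and our passage from the Galois image to a transcendence degree is in the same spirit. We make no claim about the transcendence degree for non-isoclinic groups over shallow fields that fail \eqref{T}.
\end{remark}

The proofs have two main ingredients. The first is a criterion for a field to be perfectoid in terms of the Galois invariants of $\Bp$ (Proposition \ref{prop:criterion}). For subfields of $\CC_p$, results of this kind go back to Coates-Greenberg \cite{CG} and Iovita-Zaharescu \cite{IZ}. He \cite{He1,He2} has constructed normalized traces and proved related criteria for general valued fields. We give a direct proof of what we need, by adapting Hyodo's depth of ramification \cite{HyodoWild}. The criterion usually does not apply to $L$ itself. The second ingredient is a specialization argument on the Fargues-Fontaine curve, which produces a subfield of $L$ to which it does apply.

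\subsection{Outline}
Section \ref{sec:rec} collects the results that we use. Section \ref{sec:proofs} contains the criterion and the proofs of the statements above. In Section \ref{sec:gen} we prove the conjecture of \cite{Howe} on shtukas with one paw, over every field satisfying \eqref{T}. We also show that, as in Theorem \ref{thm:Howe}, the shtuka and its filtration must be defined over a common field.

\section{Recollections}\label{sec:rec}

\subsection{Fields}
We normalize valuations by $v(p)=1$ and write $\chi$ for the cyclotomic character. Let $L$ be complete and $C=\widehat{\overline L}$. The Ax-Sen-Tate theorem \cite{Ax} gives the following. If $\Delta\subset\Gamma_L$ is closed, then $\Delta$ is the absolute Galois group of $C^\Delta$. If moreover $\Omega\subset\overline L$ is algebraically closed, $\Delta$-stable and dense in $C$, then $\Omega^\Delta$ is dense in $C^\Delta$. We also note that every subquotient of the semilinear representation $C(i)^m$ is a sum of copies of $C(i)$.

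A complete extension $F$ of $\QQ_p$ is perfectoid if it is not discretely valued and Frobenius is surjective on $\Oc_F/p$. If $F'/F$ is finite, then $F$ is perfectoid if and only if $F'$ is. Tilting identifies perfectoid extensions of $F$ with complete perfect extensions of $F^\flat$, and preserves absolute Galois groups. See \cite[\S3.5]{KL}.

\subsection{Vector bundles}
Let $X_C$ be the Fargues-Fontaine curve of $C$. The completed local ring at its distinguished point $\infty$ is $\Bp=\Bp(C)$, with uniformizer $t$ and reduction map $\theta$. An isocrystal $D$ over $\Qb$ gives a vector bundle $\Ec(D)$ with completed stalk $D\otimes\Bp$. Global sections of vector bundles are $\QQ_p$-Banach spaces. The stable bundles $\Oc(\lambda)$ come from isocrystals over $\QQ_p$, so Galois groups act on them, and the actions on sections are continuous.

\begin{theorem}[Fargues-Fontaine \cite{FF}, Chapters 4 and 8]\label{thm:FF}
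\leavevmode
\begin{enumerate}
\item Every vector bundle on $X_C$ is a direct sum of bundles $\Oc(\lambda)$. We have $H^0(\Oc)=\QQ_p$, $H^0(\Oc(\lambda))=0$ for $\lambda<0$, and $H^1(\Oc(\lambda))=0$ for $\lambda\geq0$.
\item The functor $D\mapsto\Ec(D)$ is an equivalence from isoclinic isocrystals of a given slope to semistable bundles of the corresponding slope.
\item For $0<\lambda\leq1$ there is a $p$-divisible formal group $\Hc/\FF_p$ and a topological isomorphism $H^0(\Oc(\lambda))\cong\Hc(\mathfrak m_{C^\flat})$, functorial in $C$.
\end{enumerate}
\end{theorem}

Let $C'\subset C$ be complete and algebraically closed. By (1) and (2), pullback from $X_{C'}$ to $X_C$ preserves Harder-Narasimhan filtrations, and is an equivalence on semistable bundles of each slope. We refer to this as \emph{rigidity}.

Let $V$ be a finite dimensional $\QQ_p$-vector space and $W\subset V_C$ a subspace. Put
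\[ \Lambda=V\otimes\Bp,\qquad \Lc=\{x\in t^{-1}\Lambda:\theta(tx)\in W\}. \]
The \emph{modification of $V\otimes\Oc$ along $W$} is the bundle $\Ec(V,W)$ that agrees with $V\otimes\Oc$ away from $\infty$ and has completed stalk $\Lc$. The kernel of $\Lambda/t\Lambda\to\Lc/t\Lc$ is $W=t\Lc/t\Lambda$. Any bundle can be modified in this way along a subspace of its fiber at $\infty$. In the other direction, for a subspace $a\subset D_C$, we write $\Ec_a\subset\Ec(D)$ for the sheaf of sections whose value at $\infty$ lies in $a$. We call $a$ \emph{admissible} if $\Ec_a$ is a trivial bundle.

\begin{theorem}[Scholze-Weinstein \cite{SW}, Theorem B, \S5.1 and \S6.2]\label{thm:SW}
\leavevmode
\begin{enumerate}
\item The functor $G\mapsto(V_pG,\HT(G))$ is an equivalence from $p$-divisible groups over $\Oc_C$ up to isogeny to pairs $(V,W)$.
\item Every $p$-divisible group over $\Oc_C/p$ is isogenous to one defined over $\overline{\FF}_p$. Dieudonn\'e theory gives a fully faithful functor, natural in $C$, from such groups up to isogeny to vector bundles on $X_C$. It sends a group over $\overline{\FF}_p$ with (normalized covariant) isocrystal $D$ to $\Ec(D)$, and the reduction of $G/\Oc_C$ to $\Ec(V_pG,\HT(G))$.
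\item On the generic fiber of the Rapoport-Zink space of $G_0$, the map $\pi_\GM$ is \'etale. Its image is an open subspace of the Grassmannian whose $C$-points are the admissible subspaces. If $a=\pi_\GM(x)$, then $V_pG_x\otimes\Oc=\Ec_a$ inside $\Ec(D)$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{A criterion for perfectoid fields}
Let $K'/K$ be a cyclic extension of degree $p$ of complete fields over $\QQ_p$. Let $\sigma$ generate its Galois group, and suppose $K$ contains a primitive $p$th root of unity $\zeta$. Put
\[ d=-\sup\{v(z):\Tr z=1\},\qquad e=\sup\{v(\beta-1):\sigma\beta=\zeta\beta\}, \]
where $z,\beta\in K'$. Both numbers are nonnegative, and $v(\Tr z)\geq v(z)+d$ for all $z$.

\begin{lemma}\label{lem:depth}
We have $d=1-(p-1)e$.
\end{lemma}
\begin{proof}
Let $s=\inf_{z\neq0}(v(\sigma z-z)-v(z))\geq0$. Take $z=\beta-1$ with $v(\beta-1)>0$, or $z=\beta\neq0$ if $e=0$. This gives $s\leq\frac1{p-1}-e$.

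If $z\notin K$ has minimal polynomial $f$, then $\Tr(z^{p-1}/f'(z))=1$ and $v(f'(z))=(p-1)v(\sigma z-z)$. Hence $d\leq(p-1)s$.

Now let $\Tr z=1$ and $\beta=\sum_{i=0}^{p-1}\zeta^{-i}\sigma^iz$. Then $\sigma\beta=\zeta\beta$ and
\[ \beta-1=\sum_{j=1}^{p-1}(\zeta^{-1}-1)^jT_j(\sigma)z,\qquad T_j(Y)=\sum_{i=0}^{p-1}\binom ijY^i. \]
Differentiating $\sum_iY^i\equiv(Y-1)^{p-1}\pmod p$ shows that $T_j\in(p,(Y-1)^{p-1-j})$. The $j$th term therefore has valuation at least $v(z)+\frac j{p-1}+(p-1-j)s$, which is smallest for $j=1$. We obtain
\[ e\geq-d+\tfrac1{p-1}+(p-2)s\geq\tfrac1{p-1}-s\geq e. \]
So equality holds throughout, and $d=(p-1)s=1-(p-1)e$.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $K$ be complete with $\mu_{p^2}\subset K$. Let $\psi:\Gamma_K\to\ZZ_p$ be a continuous surjective homomorphism, and let $K=K_0\subset K_1\subset\cdots$ be the tower it defines. Suppose there is $z\in\widehat{\overline K}$ with $\sigma z-z=\psi(\sigma)$ for all $\sigma$. Then $d=0$ for every step $K_{m+1}/K_m$.
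\end{lemma}
\begin{proof}
Write $d_m,e_m$ for the invariants of $K_{m+1}/K_m$, and $N$ for its norm. We claim that
\begin{equation}\label{eq:hyodo}
e_{m+1}\leq\max(e_m/p,\ e_m-d_m/p).
\end{equation}
Let $\gamma$ generate $\Gal(K_{m+2}/K_m)$, let $\omega$ be a primitive $p^2$th root of unity, and put $\zeta=\omega^p$. Choose $\xi\in K_{m+2}^\times$ with $\gamma\xi=\omega\xi$. Suppose $\gamma^p\beta=\zeta\beta$ and $b=v(\beta-1)>0$. Then $\beta=\xi y$ with $y\in K_{m+1}$. Put $\beta'=\xi^pN(y)$, multiplied by $\omega$ if $p=2$. Then $\gamma\beta'=\zeta\beta'$ and $\beta'^p=N(\beta^p)$.

Up to sign, $\beta^p-1$ is the norm of $\beta-1$ to $K_{m+1}$, so it has valuation $pb$. In the same way $v(\beta'^p-1)=p\,v(\beta'-1)$. For integral $x\in K_{m+1}$, expanding the norm gives $N(1+x)=1+N(x)+\Tr(x')$ with $v(x')\geq v(x)$. Taking $x=\beta^p-1$, we find
\[ pe_m\geq v(N(\beta^p)-1)\geq\min(p^2b,\ pb+d_m). \]
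This proves \eqref{eq:hyodo}.

Thus $e_m$ is nonincreasing, and $d_m$ is nondecreasing by Lemma \ref{lem:depth}. Suppose some $d_m$ is positive. The inequality $e_{k+1}\leq e_k-d_k/p$ can then hold for only finitely many $k$, so $\sum e_k<\infty$. The map $p^{-1}\Tr_{K_{k+1}/K_k}$ lowers valuations by at most $(p-1)e_k$. Hence Tate's normalized traces $p^{-k}\Tr_{K_k/K}$ extend to a continuous Galois invariant linear form on the completion of $\bigcup K_k$, sending $1$ to $1$. This completion contains $z$, and $1=\sigma z-z$ for a suitable $\sigma$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $K$ be complete, $C=\widehat{\overline K}$, and let $R$ be a finite dimensional commutative $\QQ_p$-algebra. Let $\eta:\Gamma_K\to R^\times$ be a continuous homomorphism. Suppose there is $g\in(R\otimes C)^\times$ with $\sigma g=\eta(\sigma)g$ for all $\sigma$. If $C^{\ker\eta}$ is perfectoid, then so is $K$.
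\end{lemma}
\begin{proof}
We may replace $K$ by a finite extension. After dividing $g$ by a close approximation in $R\otimes\overline K$, we may therefore assume that $g$ is close to $1$ and that $\mu_{p^2}\subset K$. Then $\log\eta(\sigma)=\sigma(\log g)-\log g$. In a suitable basis of $R$, the nonzero coordinates of $\log\eta$ form a surjection $(\psi_1,\dots,\psi_r):\Gamma_K\to\ZZ_p^r$ with kernel $\ker\eta$. Each $\psi_j$ is a coboundary in $C$. By induction on $r$ we may assume $r=1$, and we use the notation of Lemma \ref{lem:tower}.

Let $x\in\Oc_K$ and let $\epsilon>0$ be small. By hypothesis there are $m$ and $y\in\Oc_{K_m}$ with $y^p\equiv x\pmod p$. Then $v(\sigma y-y)\geq1/p$ for all $\sigma$. By Lemma \ref{lem:tower} there is $\alpha\in K_m$ with $\Tr_{K_m/K}\alpha=1$ and $v(\alpha)>-\epsilon$. The element $y'=\Tr_{K_m/K}(\alpha y)$ satisfies $v(y'-y)\geq1/p-\epsilon$, so $v(y'^p-x)\geq1-p\epsilon$.

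Since $\mu_{p^2}\subset K$, there is an element of $K$ with valuation in $(0,1)$. Applying the above repeatedly gives elements of arbitrarily small positive valuation. If $\varpi$ is one with $v(\varpi^p)<1$, then Frobenius is surjective on $\Oc_K/\varpi^p$. Every $x\in\Oc_K$ can then be written as $\sum_j\varpi^{pj}y_j^p$, which is congruent to $(\sum_j\varpi^jy_j)^p$ modulo $p$.
\end{proof}

For a subfield $\kappa\subset C$ containing $\QQ_p$, let $C_\kappa$ be the closure of $\overline\kappa$ in $C$.

\begin{proposition}\label{prop:criterion}
Let $L$ be complete and $\QQ_p\subset\kappa\subset L$. Suppose every element of $\kappa$ lifts to a $\Gamma_L$-invariant element of $\Bp(C_\kappa)$. If $C_\kappa(i)^{\Gamma_L}\neq0$ for some $i\neq0$, then $L\cap C_\kappa$ is perfectoid.
\end{proposition}
\begin{proof}
By Ax-Sen-Tate, $\Gamma_L$ acts on $C_\kappa$ through the full absolute Galois group of $L\cap C_\kappa$. So we may assume $C_\kappa=\widehat{\overline L}$. Let $F$ be the completion of $L(\mu_{p^\infty})$. By Lemma \ref{lem:descent} for $\eta=\chi^{-i}$, it is enough to show that $F$ is perfectoid. For this we must show that every unit $x\in\Oc_F$ is a $p$th power modulo $p$.

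By Ax-Sen-Tate we may assume that $x$ is algebraic over $\kappa$. Lift the coefficients of its minimal polynomial to invariant elements of $\Bp$. Hensel's lemma then gives a $\Gamma_F$-invariant lift $\tilde x$ of $x$. Let $x^\flat$ be a compatible system of $p$-power roots of $x$, and let $\psi:\Gamma_F\to\ZZ_p$ be its Kummer character. If $\psi$ is not surjective, then $x$ is a $p$th power.

Otherwise, write $[x^\flat]/\tilde x\equiv1+zt\pmod{t^2}$ with $z\in C_\kappa$. Since $\sigma[x^\flat]=\exp(\psi(\sigma)t)[x^\flat]$, we have $\sigma z-z=\psi(\sigma)$. By Lemmas \ref{lem:tower} and \ref{lem:depth}, the extension $F(x^{1/p})/F$ has $e=1/(p-1)$. Hence there is $y\in F^\times$ with $v(x^{1/p}/y-1)>1/p$, and $x\equiv y^p\pmod p$.
\end{proof}

We will mostly use the following special case.

\begin{corollary}\label{cor:criterion}
Suppose $L$ contains no perfectoid field. Let $\Phi$ be a subfield of $\Bd(\widehat{\overline L})^{\Gamma_L}$ containing $\QQ_p$, and let $\kappa=\theta(\Phi\cap\Bp)$ be its residue field. If $\Phi\subset\Bd(C_\kappa)$, then $C_\kappa(i)^{\Gamma_L}=0$ for all $i\neq0$.
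\end{corollary}

\begin{lemma}\label{lem:shallow}
\leavevmode
\begin{enumerate}
\item If $L$ is shallow, then so are $\breve L$ and all finite extensions of $L$.
\item If $L$ has perfect residue field and contains no perfectoid field, it is shallow.
\item A closed subfield of $\CC_p$ that is not perfectoid is shallow and satisfies \eqref{T}.
\end{enumerate}
\end{lemma}
\begin{proof}
A complete field $M$ that contains a perfectoid field has a largest perfectoid subfield. It is the untilt of the field of $\Gamma_M$-invariants in the tilt of $\widehat{\overline M}$.

(1) Only finite extensions need an argument. Suppose a finite Galois extension $M/\breve L$ has a perfectoid subfield, and let $F$ be the largest one. It is stable under $\Gal(M/\breve L)$, so it is finite over $F\cap\breve L$. Thus $F\cap\breve L$ is perfectoid.

(2) Let $k$ be the residue field, and suppose $\breve L$ has a largest perfectoid subfield $F$. Then $F$ contains the Witt vectors of $\overline k$ and is stable under $\Gal(\overline k/k)$. Put $F_0=F\cap L$. Galois descent for the modules $\Oc_F/p^m$ gives $\Oc_F/p=(\Oc_{F_0}/p)\otimes_k\overline k$. So Frobenius is surjective on $\Oc_{F_0}/p$, and a uniformizer of $F_0$ would be a uniformizer of $F$. Thus $F_0$ is perfectoid.

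(3) A completed algebraic extension of a perfectoid field is perfectoid, so (2) applies. For \eqref{T}, take $\kappa=\QQ_p$ in Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Complex multiplication}
For $G/\Oc_L$ we may work with $C=\widehat{\overline L}$, by Theorem \ref{thm:SW}(1). We write $V=V_pG$, $W=\HT(G)$ and $\Ec=\Ec(V,W)$. We write $\rho$ for the action of $\Gamma_L$ on $V$. The diagonal action $\rho(\sigma)\otimes\sigma$ preserves $W$, so it extends from $V\otimes\Oc$ to $\Ec$.

\begin{lemma}\label{lem:graded}
Suppose the residue field of $L$ is separably closed. Then the Harder-Narasimhan graded pieces of $\Ec$ are equivariantly isomorphic to bundles $\Ec(D_\lambda)$, where $D_\lambda$ is an isoclinic isocrystal with trivial action of $\Gamma_L$.
\end{lemma}
\begin{proof}
Note that $\Qb\subset L$. By Theorem \ref{thm:SW}(2), there is a quasi-isogeny $\iota$ over $\Oc_C/p$ from a product $\prod G_\lambda$ to $G$, where the $G_\lambda/\overline{\FF}_p$ are isoclinic of distinct slopes. It identifies $\Ec$ with $\bigoplus\Ec(D_\lambda)$. The two actions of $\sigma$ differ by the automorphism induced by $\iota^{-1}\circ\sigma^*\iota$. The diagonal blocks of this quasi-isogeny are defined over $\overline{\FF}_p$, by Theorems \ref{thm:FF}(2) and \ref{thm:SW}(2). They become the identity over the residue field of $C$, because $\sigma$ acts trivially on that field. Hence they are the identity.
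\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $G$ has CM by $E$. Then $W$ is a sum of eigenlines for $E$, so it is defined over a finite extension of $\QQ_p$. Every $p$-adic CM type is realized by a $p$-divisible group over the integers of a finite extension of $\QQ_p$ \cite[\S3.7]{CCO}. By Theorem \ref{thm:SW}(1), $G$ is a quotient of such a group by a finite flat subgroup. This subgroup is defined over a further finite extension, which proves (1).

Now assume (1). We may replace $L$ by $\breve L$, and later by a finite extension. We will find a commutative semisimple algebra $E\subset\End(V)$ such that $W$ is a sum of full eigenspaces of $E$. This suffices: the centralizer of $E$ then preserves $W$, and it contains a commutative semisimple algebra of dimension $\dim V$.

\emph{Step 1: replacing $\rho$ by a character.}
Since $W$ is defined over $L$ and is stable under $\rho(\sigma)\otimes\sigma$, it is stable under $\rho(\sigma)$. This observation is also the starting point of \cite{Howe}. So the algebra $R=\QQ_p[\rho(\Gamma_L)]$ acts on $\Ec$, and hence on the isocrystals $D_\lambda$ of Lemma \ref{lem:graded}. The kernel of $R\to\prod\End(D_\lambda)$ is nilpotent.

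Conjugation by the semilinear action of $\sigma$ sends $\alpha\in R$ to $\rho(\sigma)\alpha\rho(\sigma)^{-1}$, and it fixes $\prod\End(D_\lambda)$. So the image of $R$ is commutative. If $\mathfrak r$ is the radical of $R$, we can therefore write $R=E\oplus\mathfrak r$ with $E$ a commutative semisimple subalgebra. Let $\eta:\Gamma_L\to E^\times$ be the reduction of $\rho$ modulo $\mathfrak r$.

Refine the Harder-Narasimhan filtration using the subisocrystals $\mathfrak r^kD_\lambda$. This gives an $R$-stable and Galois stable filtration
\[ 0=\Ec_0\subset\Ec_1\subset\dots\subset\Ec_r=\Ec,\qquad\Ec_j/\Ec_{j-1}=\Ec(D_j). \]
The graded pieces are semistable with nonincreasing slopes, and are killed by $\mathfrak r$. Put $\Fc_j=\Ec_j\cap(V\otimes\Oc)$, and let $q_j:\Fc_j\to\Ec(D_j)$ be the projection. We have $\eta(\sigma)\rho(\sigma)^{-1}\in1+\mathfrak r$. Hence $\Fc_j$ is stable, and $q_j$ is equivariant, for the action $\eta(\sigma)\otimes\sigma$ on $V\otimes\Oc$.

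\emph{Step 2: a field of invariant periods.}
Choose a finite extension $K/\Qb$ that splits $E$. Keeping the objects of Step 1, enlarge $L$ so that $K\subset L$. For $\tau:E\to K$ we denote $\tau$-eigenspaces by a subscript, and we put $\eta_\tau=\tau\circ\eta$. Fix $K$-bases of $V_\tau\subset V\otimes K$ and of $D_{j,\tau}\subset D_j\otimes_{\Qb}K$.

Let $N_j\subset\Lambda$ be the completed stalk of $\Fc_j$. Then $N_{j,\tau}$ is a direct summand of $V_\tau\otimes_K\Bp$. It is stable under $1\otimes\sigma$, because $\eta(\sigma)$ is a scalar on $V_\tau$. It projects isomorphically onto some coordinate subspace. The standard basis of that subspace lifts uniquely to a basis of $N_{j,\tau}$, and by uniqueness the lifted vectors have invariant coordinates. In this basis $q_j$ is given by a matrix $Q_{j,\tau}$ over $\Bp$ with
\begin{equation}\label{eq:Q}
\sigma(Q_{j,\tau})=\eta_\tau(\sigma)Q_{j,\tau}.
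\end{equation}
Let $\Phi$ be the field generated over $K$ by the coordinates of these bases and, for each $(j,\tau)$, the ratios of the nonzero entries of $Q_{j,\tau}$. Then $\Phi\subset\Bd^{\Gamma_L}$. Let $\kappa$ be its residue field.

\emph{Step 3: the bases and the matrices $Q_{j,\tau}$ are defined over $\Bp(C_\kappa)$.}
Let $\overline N_j\subset V_C$ be the reduction of $N_j$. It is defined over $\kappa$. For a subspace $U\subset V_C$, let $\gr_jU$ be the image of $U\cap\overline N_j$ in $\overline N_j/\overline N_{j-1}$. The saturations of the $\Fc_j$ give a filtration of $\Ec(V,U)$. The completed stalk of its $j$th step is
\[ \{x\in t^{-1}N_j:\theta(tx)\in U\cap\overline N_j\}. \]
Thus its $j$th graded piece is the modification of $\Fc_j/\Fc_{j-1}$ along $\gr_jU$.

For $U=W$, this shows that $\gr_jW$ is the kernel of the map $\overline N_j/\overline N_{j-1}\to D_j\otimes C$ induced by $q_j$. Each $\theta(Q_{j,\tau})$ is a scalar multiple of a matrix over $\kappa$, so $\gr_jW$ is defined over $\kappa$. By splitting the filtration $\overline N_\bullet$ over $\kappa$, we find a subspace $W'\subset V_C$, defined over $\kappa$, with $\gr_jW'=\gr_jW$ for all $j$.

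The bundle $\Ec(V,W')$ is pulled back from $X_{C_\kappa}$. Its filtration by the saturations of the $\Fc_j$ again has graded pieces $\Ec(D_j)$, so it refines the Harder-Narasimhan filtration. By rigidity, the steps of this filtration and their maps to the $\Ec(D_j)$ are pulled back from $X_{C_\kappa}$. The same then holds for $\Fc_j$ and $q_j$, which proves the claim. Corollary \ref{cor:criterion} now gives
\begin{equation}\label{eq:vanish}
C_\kappa(i)^{\Gamma_L}=0\quad\text{for all }i\neq0.
\end{equation}

\emph{Step 4: conclusion.}
Suppose $0\neq W_\tau\neq V_\tau\otimes_KC$ for some $\tau$. Since $W_\tau$ is a proper subspace, some $\theta(Q_{j,\tau})$ is nonzero. By \eqref{eq:Q} there is $w\in C_\kappa^\times$ with $\sigma w=\eta_\tau(\sigma)w$.

Since $W_\tau\neq0$, there is $k$ with $i=\dim\gr_kW_\tau>0$. The cokernel of $Q_{k,\tau}$ has length $i$. So, for $m=\dim D_{k,\tau}$, some $m\times m$ minor of $Q_{k,\tau}$ equals $t^iy$ with $y\in\Bp(C_\kappa)^\times$. By \eqref{eq:Q}, $\sigma$ multiplies $\theta(y)/w^m$ by $\chi(\sigma)^{-i}$. This contradicts \eqref{eq:vanish}. So $W$ is a sum of eigenspaces of $E$.
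\end{proof}

\subsection{The field of periods}
The next proof uses Theorem \ref{thm:shtuka} below, whose proof does not depend on this section.

\begin{proof}[Proof of Theorem \ref{thm:periods}]
Let $D$ be the isocrystal of $G_0$. Put $a=\pi_\GM(x)$, $V=H^0(\Ec_a)$ and $W=\HT(G_x)$. Then $\Ec(V,W)=\Ec(D)$, so $\End(V,W)$ embeds in $\End(D)$ by Theorem \ref{thm:FF}(2). If $G_x$ has CM by $E$, then $a$ and $W$ are sums of eigenlines for $E$, and $L_x/\Qb$ is finite.

Suppose $G_x$ does not have CM, and write $L=L_x$ and $\kappa=\Qb(a)$. By rigidity, $V$ consists of sections defined over $C_\kappa$. Hence $L\subset C_\kappa$, and we may assume $C=C_\kappa$. The group $\Gamma_L$ acts on $V$ through a representation $\rho$. The period matrix $\Pi:V\otimes\Bp\to D\otimes\Bp$ is equivariant.

Let $F=C^{\ker\rho}$. The entries of $\Pi$ are $\Gamma_F$-invariant, and $a$ is the image of $\theta(\Pi)$. So every element of $\kappa$ has a $\Gamma_F$-invariant lift. The invariant element $\det\Pi$ has $t$-adic valuation $\dim W$, which is positive because $G_x$ does not have CM. By Proposition \ref{prop:criterion}, $F$ is perfectoid.

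As before, $R=\QQ_p[\rho(\Gamma_L)]$ preserves $W$. It therefore acts through endomorphisms of $D$. These commute with the Galois action, so $R$ is commutative. We will apply Lemma \ref{lem:descent}, and we may pass to a finite extension of $L$ to do so.

The lattice $\Lc=D\otimes\Bp$ has an invariant basis. By Theorem \ref{thm:shtuka}, $L$ does not satisfy \eqref{T}. After extracting a root and enlarging $L$, we have $C(1)\cong C$. Then $W=t\Lc/t\Lambda$ and $V_C/W=\Lambda/t\Lc$ are trivial semilinear representations.

We claim that $R\otimes C$ acts faithfully on $W\oplus V_C/W$. Choose a coefficient field of $\Bp$ that contains $\Qb$, with no continuity required. An element $\nu\in R\otimes C$ then acts by constant matrices on both $\Lambda=V_C[[t]]$ and $\Lc=D_C[[t]]$. So, for $I=\nu(V\otimes\Bd)$, we have $\nu\Lambda=I\cap\Lambda$ and $\nu\Lc=I\cap\Lc$. If $\nu$ kills $W$ and $V_C/W$, then
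\[ I\cap\Lc=\nu\Lc\subset I\cap\Lambda=\nu\Lambda\subset t(I\cap\Lc). \]
Hence $I=0$ and $\nu=0$, as claimed.

Give $R\otimes C$ the action $\rho(\sigma)\otimes\sigma$. The space $W\oplus V_C/W$ is defined over $L$, and evaluation on an $L$-basis embeds $R\otimes C$ equivariantly in a sum of copies of it. So $R\otimes C$ is spanned by its invariants. These are Zariski dense, so one of them is a unit $g$. We have $\sigma g=\rho(\sigma)^{-1}g$, and Lemma \ref{lem:descent} shows that $L$ is perfectoid.
\end{proof}

\subsection{Transcendence degree}

\begin{proof}[Proof of Theorem \ref{thm:trdeg}]
We first show that $\mathfrak h=\Lie H\otimes C$ contains a projector onto $W$. In the shallow case we may replace $L$ by $\breve L$ for this purpose, since this only shrinks $H$. By Chevalley's theorem, $H$ is the stabilizer of a line $\ell\subset T(V)$, where $T(V)$ is a finite sum of spaces $V^{\otimes m}\otimes(V^*)^{\otimes m'}$.

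\emph{Case 1: $L$ satisfies \eqref{T}.}
By the Hodge-Tate sequence, $W$ is a sum of copies of $C(1)$ and $V_C/W$ is a sum of copies of $C$. For the induced filtration on $T(V)_C$, the piece $\gr^j$ is thus a sum of copies of $C(j)$. Let $i$ be maximal with $\ell_C\subset\Fil^i$, so that $\ell_C\cong C(i)$.

Let $\mathfrak q$ be the space of endomorphisms of $V_C$ that have image in $W$ and act on $W$ by a scalar. They act on $\gr^i$ by scalars. So the equivariant map $\mathfrak q\to\Hom(\ell_C,T(V)_C/\ell_C)$ takes values in $\Hom(\ell_C,\Fil^{i+1})$, whose composition factors are $C(j)$ with $j>0$. The kernel of this map is $\mathfrak q\cap\mathfrak h$. By \eqref{T}, the equivariant surjection $\mathfrak q\to C$ given by the scalar cannot factor through the image. So $\mathfrak q\cap\mathfrak h$ has an element with scalar $1$, which is a projector onto $W$.

\emph{Case 2: $L=\breve L$ is shallow and $G$ is isoclinic.}
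By Lemma \ref{lem:graded}, $\Ec=\Ec(D)$ equivariantly. We have $V\otimes\Oc=\Ec_a$ for some $a\subset D_C$. Let $\Pi:V\otimes\Bd\to D\otimes\Bd$ be the period matrix. The line
\[ \mathfrak l=\Pi(\ell\otimes\Bd)\subset T(D)\otimes\Bd \]
is Galois stable. So its field of definition $\Phi$ over $\Qb$ lies in $\Bd^{\Gamma_L}$. Let $\kappa$ be the residue field of $\Phi$.

We can identify $\Bd$ with $C((z))$, as a discretely valued field over $\Qb$, so that $\Phi\subset\kappa((z))$. To do this, choose a coefficient field containing $\Qb$ in the $t$-adic completion of $\Phi$, and extend it to a coefficient field of $\Bp$. If $\Phi$ is not trivially valued, take $z$ to be a suitable root of a uniformizer of $\Phi$.

We claim that $\Phi\subset\Bd(C_\kappa)$. For a subspace $a'\subset D_C$ of dimension $\dim a$, the completed stalk of $\Ec_{a'}$ is $\Lambda_{a'}=a'+zD_C[[z]]$. Choose a generator $s$ of $\mathfrak l\cap T(\Lambda_a)$ with coordinates in $\kappa((z))$, and put
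\[ Z=\{a':s\in T(\Lambda_{a'})\}. \]
On a standard chart of the Grassmannian, $\Lambda_{a'}$ is the translate of a fixed diagonal lattice by a unipotent matrix that is linear in the coordinates. So $Z$ is a closed subvariety defined over $\kappa$. The admissible locus is open by Theorem \ref{thm:SW}(3), and it meets the analytic space of $Z_{C_\kappa}$ because $a\in Z(C)$. Classical points are dense, so there is an admissible $a'\in Z(C_\kappa)$.

A generator of $\ell$ is a global section of $T(\Ec_a)$. By the definition of $Z$, it is also a global section of $T(\Ec_{a'})$. This bundle is trivial and is pulled back from $X_{C_\kappa}$. By rigidity the section is defined over $C_\kappa$, which proves the claim.

By Corollary \ref{cor:criterion}, $C_\kappa(i)^{\Gamma_L}=0$ for $i\neq0$. So every nonzero element of $\Phi$ has valuation zero, and $\Phi=\kappa$ consists of constants. Thus $\partial=z\,d/dz$ preserves both $\mathfrak l$ and $\ell\otimes C((z))$. It follows that $\Pi^{-1}\partial\Pi$ stabilizes the second line, so that
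\[ \Pi^{-1}\partial\Pi\in\mathfrak h((z)). \]
Let $e$ be any projector of $V_C$ onto $W$. Then $\Lc=z^{-e}\Lambda$, so $\Pi=gz^e$ for an isomorphism $g:V_C[[z]]\to D_C[[z]]$. Write $g^{-1}\partial g=\sum_{k\geq1}x_kz^k$. The constant term of
\[ \Pi^{-1}\partial\Pi=e+z^{-e}(g^{-1}\partial g)z^e \]
is $e+ex_1(1-e)$. This element of $\mathfrak h$ is a projector onto $W$.

\emph{The Zariski closure.}
Let $H'$ be any connected $\QQ_p$-subgroup that splits $W$. The projector is the derivative of a cocharacter of $H'_C$, and this cocharacter is conjugate under $H'(C)$ to one defined over $\overline{\QQ}_p$. So the orbit $H'\cdot W$ is defined over $\overline{\QQ}_p$. This gives
\begin{equation}\label{eq:chain}
\trdeg_LL(W)\leq\trdeg_{\QQ_p}\QQ_p(W)\leq\delta(G)\leq\dim H^\circ\cdot W.
\end{equation}
It also shows that the Zariski closure $Y$ of $W$ over $\overline L$ lies in the closure of $H^\circ\cdot W$.

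For the Galois action on coordinates we have $\sigma(W)=\rho(\sigma)^{-1}W$, so $\sigma(Y)=\rho(\sigma)^{-1}Y$. An open subgroup of $\Gamma_L$ preserves $Y$, so $Y$ is stable under $H^\circ$. Hence $Y$ is the closure of $H^\circ\cdot W$, and equality holds throughout \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
The group $G$ is isoclinic, so Theorem \ref{thm:trdeg} applies. Let $S\subset V_C$ be the cone over the closure of $H^\circ\cdot W$. It is irreducible, $H^\circ$-stable and defined over $\overline{\QQ}_p$. Each line $W'$ in the orbit is the image of a projector $e$ such that $1+ce\in H^\circ(C)$ for all $c\neq-1$. So $s+W'\subset S$ for every $s\in S$ with $es\neq0$. Such $s$ are dense in $S$, so $S+W'\subset S$. The union of the lines $W'$ is dense in $S$, so $S+S\subset S$.
\end{proof}

\subsection{Counterexamples over perfectoid fields}
We start from a sufficiently general point of infinite level Lubin-Tate space, and move it by successive approximation to a point on which Galois acts by scalars. The tangent bundle computation in Step 1 follows Ivanov and Weinstein \cite{IW}. The structure of a Banach manifold on this space is studied by Howe and Li \cite{HL}.

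\begin{proof}[Proof of Theorem \ref{thm:converse}]
We may assume that $L$ is perfectoid and $C=\widehat{\overline L}$, and we may replace $L$ by finite extensions. Let $G_0/\FF_p$ be a one-dimensional formal group of height $n$. Let $\Ec\cong\Oc(1/n)$ be its bundle, with its natural action of $\Gamma_L$.

Choose a line $W\subset C^n$ whose $n-1$ coordinate ratios are algebraically independent over $\QQ_p$. Only scalars in $M_n(\QQ_p)$ preserve $W$. In particular the corresponding $p$-divisible group is connected, so $\Ec(\QQ_p^n,W)\cong\Ec$. This gives an element $u$ of the Banach space $\VV=\Hom(\Oc^n,\Ec)$.

The section $w=\det u$ has divisor $\infty$, so $\Gamma_L$ acts on $\QQ_pw$ by a character. After enlarging $L$, this character is $\eta^n$ for a continuous $\eta:\Gamma_L\to\ZZ_p^\times$. From now on we twist the action on $\VV$ by $\eta^{-1}$. The closed set
\[ S=\{y\in\VV:\det y=w\} \]
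is then Galois stable. We will find points of $S$ arbitrarily close to $u$ with open stabilizer.

\emph{Step 1: the tangent space.}
The derivative of $\det$ at $u$ is induced by the map of bundles $\Ec^n\to\det\Ec$ given by $\phi\mapsto\operatorname{tr}(u^{-1}\phi)w$. This map is surjective because $u$ has corank at most one everywhere. Let $\Kc$ be its kernel. The map $\phi\mapsto u^{-1}\phi$ identifies $\Kc$ with the modification of $\mathfrak{sl}_n\otimes\Oc$ along $\Hom(C^n/W,W)$. So $\Kc$ is generically generated by global sections, and its slopes are nonnegative.

A map $\Kc\to\Oc$ is given by the trace pairing with some $\alpha\in\mathfrak{sl}_n(\QQ_p)$ that is orthogonal to $\Hom(C^n/W,W)$. Such an $\alpha$ preserves $W$, so it is zero. Thus the slopes of $\Kc$ lie in $(0,1/n]$. Since $H^1(\Kc)=0$, the derivative of $\det$ at $u$ is surjective. Its kernel is $\KK=H^0(\Kc)$.

\emph{Step 2: a model for the Galois action.}
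Fix an isomorphism of $\Kc$ with a sum of bundles $\Oc(\lambda)$. This gives a Galois action on $\KK$, which we write as $\sigma\star k$. By Theorem \ref{thm:FF}(3), $\KK\cong\Hc(\mathfrak m_{C^\flat})$ equivariantly, for a $p$-divisible formal group $\Hc/\FF_p$. For $r>0$, let $\KK_r$ be the subgroup of points whose coordinates have valuation greater than $r$. These subgroups are open bounded lattices, and they form a basis of neighborhoods of $0$. Fix $s>1$ with $\KK_s\subset p\KK_1$. For every open subgroup $\Delta\subset\Gamma_L$,
\begin{equation}\label{eq:H1}
H^1(\Delta,\KK_1/\KK_s)=0.
\end{equation}
The argument is that of \cite{CG}. The module has a finite filtration whose graded pieces are additive groups $\mathfrak a_r/\mathfrak a_{r'}$, where $\mathfrak a_r=\{x\in\overline{L^\flat}:v(x)>r\}$. A finite extension of perfect complete fields of characteristic $p$ has elements of trace one with valuation arbitrarily close to zero, as one sees by taking $p$-power roots. Averaging a cocycle against such an element shows that $H^i(\Delta,\mathfrak a_r)=0$ for $i>0$. This proves \eqref{eq:H1}.

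Choose a closed complement $\KK'$ to $\KK$ in $\VV$, and let $\pi:\VV\to\KK$ be the projection. Give $\VV=\KK\oplus\KK'$ a maximum norm with values in $p^{\ZZ}\cup\{0\}$ for which $\KK_1$ is the unit ball of $\KK$. As $\Gamma_L$ is compact, its elements have operator norm at most some $b\geq1$ on $\VV$. Choose $\delta>0$ such that $b\delta\leq1/p$ and the ball of radius $b\delta$ in $\KK$ lies in $\KK_s$.

By the implicit function theorem \cite[5.6.7]{Bourbaki}, for each small $\epsilon_0>0$ the part of $S$ in the closed ball of radius $\epsilon_0$ about $u$ is the graph of a $\delta$-Lipschitz map from the corresponding ball in $\KK$ to $\KK'$. Choose an open subgroup $\Delta$ such that
\begin{equation}\label{eq:close}
\|\sigma u-u\|\leq\epsilon_0,\qquad\|\sigma k-\sigma\star k\|\leq\delta\|k\|\qquad(\sigma\in\Delta,\ k\in\KK).
\end{equation}
The second condition can be met for the following reason. If $\iota:\Kc\to\Ec^n$ is the inclusion, then $\sigma k=(\sigma\iota)(\sigma\star k)$, and $\Gamma_L$ acts continuously on the Banach space $\Hom(\Kc,\Ec^n)$.

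\emph{Step 3: successive approximation.}
Suppose $y\in S$ satisfies
\[ \|y-u\|\leq\epsilon_0,\qquad 0<\epsilon:=\sup_{\sigma\in\Delta}\|\sigma y-y\|\leq\epsilon_0. \]
Put $c(\sigma)=\pi(\sigma y-y)$. Both $y$ and $\sigma y$ lie on the graph, so $\|\sigma y-y-c(\sigma)\|\leq\delta\epsilon$. Together with \eqref{eq:close}, this gives
\[ \|c(\sigma\sigma')-c(\sigma)-\sigma\star c(\sigma')\|\leq b\delta\epsilon. \]
After scaling by a power of $p$, the map $c$ thus defines a continuous cocycle with values in $\KK_1/\KK_s$. By \eqref{eq:H1}, there is $k\in\KK$ with $\|k\|\leq\epsilon$ and
\[ \|c(\sigma)-(\sigma\star k-k)\|\leq\epsilon/p\qquad(\sigma\in\Delta). \]
Let $y'$ be the point of the graph with $\pi(y')=\pi(y)-k$. Then $\|y'-y+k\|\leq\delta\epsilon$. It follows that $\|y'-y\|\leq\epsilon$ and that $\|\sigma y'-y'\|\leq\epsilon/p$ for all $\sigma\in\Delta$. Starting from $u$ and iterating, we obtain in the limit a $\Delta$-invariant $y\in S$ with $\|y-u\|\leq\epsilon_0$.

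\emph{Step 4: the formal group.}
Let $W'$ and $a$ be the kernel and image of $y$ on the fiber at $\infty$. For the untwisted action, $\sigma y=\eta(\sigma)y$ for $\sigma\in\Delta$. So $W'$ and $a$ are defined over the finite extension $C^\Delta$ of $L$. Since $\det y$ has divisor $\infty$, we have $\Ec_a=y(\Oc^n)$.

The Gross-Hopkins map is \'etale and surjective, and is defined over a finite extension of $\QQ_p$ \cite{GH}. So $a$ is the period of a deformation $G$ of $G_0$ over the integers of a finite extension $L'$ of $C^\Delta$. By Theorem \ref{thm:SW}(3), $(V_pG,\HT(G))\cong(\QQ_p^n,W')$. Hence $\QQ_p(\HT(G))\subset L'$.

There are finitely many extensions of $\QQ_p$ of degree $n$. The lines defined over one of them form a closed set that does not contain $W$. For small $\epsilon_0$ it does not contain $W'$ either, so $G$ does not have CM by Theorem \ref{thm:Howe}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
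If (2) holds, then all finite extensions of $L$ are shallow by Lemma \ref{lem:shallow}, and Theorem \ref{thm:main} gives (1). The converse is Theorem \ref{thm:converse}.
\end{proof}

\section{Generalizations}\label{sec:gen}

Up to isogeny, a shtuka with one paw is a pair $(V,\Lc)$, where $V$ is a finite dimensional $\QQ_p$-vector space and $\Lc$ is a $\Bp$-lattice in $V\otimes\Bd$. With $\Lambda=V\otimes\Bp$, its Hodge-Tate filtration is $\Fil^iV_C=\theta(\Lambda\cap t^i\Lc)$. The pair has CM if $\Lc$ is preserved by a commutative semisimple subalgebra of $\End(V)$ of dimension $\dim V$.

Howe \cite[Conjecture 1]{Howe} conjectured that the shtuka of a de Rham representation over a complete discretely valued field has CM whenever its Hodge-Tate filtration is defined over such a field. In general the filtration does not determine the lattice. The theorem of Howe and Klevdal \cite[Theorem B]{HK} assumes that the lattice itself is algebraic and that the pair is basic. We show that the condition on the filtration is enough.

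Let $L$ satisfy \eqref{T}, and put $C=\widehat{\overline L}$. By Hilbert's Theorem 90, finite extensions of $L$ also satisfy \eqref{T}. Every nonzero element of the field $\Bd^{\Gamma_L}$ has valuation zero. Hence, if a semilinear $\Bd$-representation $N$ is spanned by its invariants, their $\Bp$-span $\Lc_N$ is a lattice. It is generated by any set of invariants that spans $N$.

\begin{theorem}\label{thm:shtuka}
Suppose $L$ satisfies \eqref{T}. Let $V$ be a continuous $\QQ_p$-representation of $\Gamma_L$ such that $V\otimes\Bd$ is spanned by its invariants, and let $\Lc$ be their $\Bp$-span. If the Hodge-Tate filtration of $(V,\Lc)$ is defined over $\overline L$, then $(V,\Lc)$ has CM.
\end{theorem}
\begin{proof}
We begin with a general observation. Let $N$ be as above, and let $\Lambda_N\subset N$ be a Galois stable lattice. Filter $\Lambda_N/t\Lambda_N$ by the images of $\Lambda_N\cap t^i\Lc_N$. Then $\gr^i$ is a subquotient of $t^i\Lc_N/t^{i+1}\Lc_N$, so it is a sum of copies of $C(i)$. Choose a basis $(x_k)$ of $\Lambda_N$ and integers $i_k$ such that $(t^{-i_k}x_k)$ is a basis of $\Lc_N$. Then
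\begin{equation}\label{eq:JH}
\text{the composition factors of $\Lambda_N/t\Lambda_N$ are the $C(i_k)$.}
\end{equation}
By \eqref{T}, the representations $C(i)$ are pairwise non-isomorphic.

We may assume that the Hodge-Tate filtration is defined over $L$. It is then stable under the algebra $R\subset\End(V)$ generated by the image of $\Gamma_L$. Let $S\subset R$ be a semisimple subalgebra complementary to the radical, and let $E$ be the center of $S$. Choose a finite extension $K/\QQ_p$ that splits $S$. Keeping $R$ fixed, enlarge $L$ so that $K\subset L$.

For each $\tau:E\to K$ there is exactly one simple $R\otimes L$-module $S_\tau$ on which $E$ acts through $\tau$. If $\tau$ occurs in $\gr^iV_C$, then $S_\tau\otimes_LC$ is a subquotient of $\gr^iV_C$. It is therefore a sum of copies of $C(i)$. So each $\tau$ occurs in exactly one degree $i(\tau)$. Writing $V_\tau\subset V\otimes K$ for the eigenspaces, we obtain
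\[ \Fil^iV_C=F^i\otimes_KC,\qquad F^i=\bigoplus_{i(\tau)\geq i}V_\tau. \]

The subspace $F^i$ is $R$-stable. So $N=((V\otimes K)/F^i)\otimes_K\Bd$ is a quotient representation of $V\otimes\Bd$, and the image of $\Lc$ in it is $\Lc_N$. Let $\Lambda_N$ be the image of $\Lambda$. The composition factors of $\Lambda_N/t\Lambda_N=V_C/\Fil^iV_C$ are of the form $C(j)$ with $j<i$. By \eqref{eq:JH}, $\Lc_N\subset t^{1-i}\Lambda_N$. This holds for all $i$, so
\[ \Lc\subset\bigcap_i\left(F^i\otimes_K\Bd+t^{1-i}\Lambda\right)=\bigoplus_\tau t^{-i(\tau)}V_\tau\otimes_K\Bp. \]
The two lattices have the same elementary divisors relative to $\Lambda$, so they are equal. Hence the centralizer of $E$ in $\End(V)$ preserves $\Lc$, and $(V,\Lc)$ has CM.
\end{proof}

For closed subfields of $\CC_p$, Theorem \ref{thm:shtuka} covers every field that is not perfectoid. Theorem \ref{thm:converse} shows that over the remaining fields the criterion fails already for formal groups.

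\begin{remark}
The wording of \cite[Conjecture 1]{Howe} does not say that the shtuka and its filtration are defined over the same discretely valued field. If the residue field $k$ of $C$ is $\overline{\FF}_p$, this makes no difference, because any two complete discretely valued subfields lie in a finite extension of $\Qb$. Theorem \ref{thm:shtuka} then proves the conjecture exactly as stated.

For any larger $k$, a common field is necessary. Let $G$ be a one-dimensional formal group of height two whose Gross-Hopkins coordinate $a$ is the Teichm\"uller lift of a transcendental element of $k$. Then $G$ is defined over a finite extension of $W(k)[1/p]$, and it does not have CM by Theorem \ref{thm:periods}. Put $\kappa=\QQ_p(\HT(G))$. By rigidity $a\in C_\kappa$, so some $f\in\kappa$ has transcendental residue. The valuation on $\QQ_p(f)$ is then the Gauss valuation, and $\kappa$ is finite over $\QQ_p(f)$. So the completion of $\kappa$ is also discretely valued.
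\end{remark}

\end{document}
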